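# Externally definable Ramsey expansions and tame flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meir and Sullivan proved that a Fraïssé structure has the externally definable Ramsey property (EDRP) if and only if every subflow of every one of its type spaces has a fixed point. We strengthen this in three ways.

First, every NIP structure homogeneous in a finite relational language has a homogeneous expansion with EDRP in a finite language. This expansion determines all externally definable Ramsey degrees and the universal minimal tame flow.

Second, for ω-categorical structures EDRP gives a fixed point in every tame flow. Under NIP the converse holds, and EDRP yields monochromatic copies of the whole structure.

Third, in arity $t$ it suffices to test the single space $S_{t-1}(M)$, and under NIP the space $S_{\lfloor t/2\rfloor}(M)$. Both bounds are optimal.

## 1. Introduction

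### Definitions

Languages are relational, and *homogeneous* means ultrahomogeneous. An ω-categorical structure is assumed to be countable, in a countable language. A structure is *finitely homogeneous of arity at most $t$* if it is countably infinite and homogeneous in a finite language whose symbols have arity at most $t$. We always take $t\ge2$. Such a structure is ω-categorical and has quantifier elimination. A structure is *NIP* if every uniformly definable family of sets has finite VC-dimension.

Let $M$ be homogeneous and let $G=\operatorname{Aut}(M)$, with the topology of pointwise convergence. Write $G_{\bar a}$ for the stabiliser of a tuple $\bar a$. The copies of $\bar a$ in $M$ form the orbit $G\bar a$.

A set $D\subseteq M^k$ is *externally definable* if $D=\{\bar b\in M^k:N\models\varphi(\bar e,\bar b)\}$ for some formula $\varphi$, some $N\succeq M$ and some tuple $\bar e$ in $N$. A finite colouring of $G\bar a$ is externally definable if its colour classes are traces of such sets.

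The *externally definable Ramsey degree* $d(\bar a)\in\mathbb N\cup\{\infty\}$ is the least $d$ with the following property: for every externally definable colouring of $G\bar a$ and every finite $B\subseteq M$, at most $d$ colours occur on some copy of $B$. Requiring a copy of all of $M$ instead defines the *big* degree $d^{\rm big}(\bar a)$. The structure $M$ has **EDRP** if $d(\bar a)=1$ for all $\bar a$.

The group $G$ acts on the type spaces $S_n(M)$. We say that $M$ has **FPT$_n$** if every subflow of $S_n(M)$ has a fixed point, and **FPT** if this holds for all $n\geq1$.

A $G$-flow $Z$ is *tame* if there are no disjoint closed sets $C_0,C_1\subseteq Z$ and elements $g_1,g_2,\ldots\in G$ such that
$$g_1C_{\varepsilon_1}\cap\dots\cap g_kC_{\varepsilon_k}\neq\varnothing\qquad\text{for all $k$ and all }\varepsilon\in\{0,1\}^k.$$
By Urysohn's lemma, this is the usual condition that no continuous function has an independent sequence of translates.

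### Previous results

Meir and Sullivan [MS, Theorem 5.1] proved that EDRP and FPT are equivalent for homogeneous structures with countable age. Krupiński, Lee and Moconja [KLM2, Theorem 4.10] removed the countability assumption.

In [KLM1, KLM2] the same authors characterise finiteness of definable Ramsey degrees dynamically. They prove a formula-by-formula finiteness statement in the stable (weakly almost periodic) case. They also show that, for NIP theories, it suffices to test colourings defined with internal parameters.

Nguyen Van Thé [NVT2] gave a general correspondence between classes of flows and classes of colourings. Codenotti [Co] used it to prove that every tame $G$-flow has a fixed point when the age of $M$ has free amalgamation.

### New results

The main result extends the Meir–Sullivan correspondence to a description that applies whether or not EDRP holds. Finiteness of the degrees is part of its conclusion.

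**Theorem A.** *Let $M$ be NIP and finitely homogeneous of arity at most $t$. Then $M$ has an expansion $M^*$ by finitely many externally definable $(t-1)$-ary relations such that:*

1. *$M^*$ is homogeneous and NIP, and has EDRP and FPT.*
2. *The orbit closure $Y=\overline{G\cdot M^*}$ in the space of expansions of $M$ is isomorphic to a minimal subflow of some $S_n(M)$. It is tame and maps onto every minimal tame $G$-flow, in particular onto every minimal subflow of every $S_m(M)$.*
3. *For every tuple $\bar a$,*
$$d(\bar a)=d^{\rm big}(\bar a)=\text{the number of $\operatorname{Aut}(M^*)$-orbits on }G\bar a.$$
*This number is bounded by a polynomial in $|\bar a|$.*

For these structures, the Meir–Sullivan theorem is the statement that all degrees equal $1$ exactly when $Y$ is a point. Part 1 answers [MS, Question 8.6] positively for NIP structures.

The second result strengthens both sides of the equivalence.

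**Theorem B.** *Let $M$ be homogeneous and ω-categorical. Each of the following implies the next.*

- (a) *Every externally definable colouring is constant on a copy of $M$.*
- (b) *$M$ has EDRP.*
- (c) *Every type over $\varnothing$ extends to a $G$-invariant type over $M$.*
- (d) *Every tame $G$-flow has a fixed point.*

*If $M$ is NIP, all four are equivalent.*

The equivalence of (b) and (c) under NIP is essentially the result of [KLM2] mentioned above. The new content concerns (a) and (d).

The third result determines how many type spaces must be tested.

**Theorem C.** *Let $M$ be finitely homogeneous of arity at most $t$.*

1. *$M$ has EDRP if and only if it has FPT$_{t-1}$.*
2. *If $M$ is NIP, then $M$ has EDRP if and only if it has FPT$_{\lfloor t/2\rfloor}$.*

*For every $t$, neither index can be replaced by a smaller positive integer.*

In particular, for every $n\geq 1$, FPT$_n$ does not imply FPT$_{n+1}$. This answers [MS, Question 8.2].

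Theorem A rests on the following finiteness theorem.

**Theorem D.** *If $M$ is NIP and finitely homogeneous, then $S_n(M)^m$ has only finitely many subflows, for all $n,m\ge1$.*

Simon [Si] conjectured that for such $M$ the group $G$ acts oligomorphically on $S_1(M)$. Theorem D is the corresponding statement for orbit closures. We do not prove the conjecture itself.

## 2. Preliminaries

A point of a flow is *almost periodic* if its orbit closure is minimal. Every orbit closure contains such a point, and continuous equivariant maps preserve almost periodicity. In a minimal flow, finitely many translates of any nonempty open set cover the space.

For a formula $\varphi(\bar x,\bar y)$ and a type $p\in S_{|\bar x|}(M)$, put
$$D_{p,\varphi}=\{\bar b:\varphi(\bar x,\bar b)\in p\},\qquad \mathcal X_\varphi=\{D_{p,\varphi}:p\in S_{|\bar x|}(M)\}\subseteq 2^{M^{|\bar y|}}.$$
Thus $\mathcal X_\varphi$ is the flow of sets externally defined by $\varphi$. The map $p\mapsto D_{p,\varphi}$ is continuous and realised types are dense. Hence
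$$\mathcal X_\varphi=\overline{\{\varphi(\bar c,M):\bar c\in M^{|\bar x|}\}}.\tag{1}$$

If $M$ is NIP, then $S_n(M)$ and its subflows are tame, as is well known (see [Ib]). Indeed, two disjoint closed sets are separated by a clopen set $[\varphi(\bar x,\bar b)]$, and independent translates of this set would witness the independence property.

Besides the theorems of Fraïssé, Ryll-Nardzewski and Sauer–Shelah, we use two published results.

**Fact 1** (uniform honest definitions; Chernikov–Simon [CS, Theorem 11]). *Let $M$ be NIP. For every $\varphi(\bar x,\bar y)$ there is a formula $\theta(\bar z,\bar y)$ with the following property. For every $D\in\mathcal X_\varphi$ and every finite $F\subseteq D$, there is $\bar c\in M^{|\bar z|}$ with*
$$F\subseteq\theta(\bar c,M)\subseteq D.$$

**Fact 2** (Nešetřil–Rödl [NR]). *If $\mathcal K$ is a free amalgamation class in a finite relational language, then the class of all linear orderings of members of $\mathcal K$ has the Ramsey property.*

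Fact 1 implies Shelah's theorem [Sh] that, under NIP, projections of externally definable sets are externally definable. Indeed, a projection of $D$ is a pointwise limit of projections of sets $\theta(\bar c,M)$. These are uniformly definable, so (1) applies.

We also need a graded, quantitative form of the Meir–Sullivan theorem. The argument is of a standard kind; compare [Zu, KLM2]. Define $d_n(\bar a)$ like $d(\bar a)$, but allow only colourings defined from one parameter tuple $\bar e$ of length $n$. Then $d_n\le d_{n+1}$ and $d=\sup_n d_n$.

**Proposition 2.1.** *For any homogeneous $M$, the following equality holds in $\mathbb N\cup\{\infty\}$:*
$$d_n(\bar a)=\sup\bigl\{\,|\{p{\restriction}\bar a:p\in Z\}|\ :\ Z\subseteq S_n(M)\text{ a minimal subflow}\bigr\}.$$

*Proof.* Consider finite-valued maps $f$ on $S_n(M)$ whose fibres are given by formulas $\varphi_i(\bar x,\bar a)$. The colourings in the definition of $d_n(\bar a)$ are exactly those of the form
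$$\chi(g\bar a)=f(g^{-1}p),\qquad p\in S_n(M).$$

Given $f$, $p$ and a finite set $B$, choose a minimal $Z\subseteq\overline{Gp}$ and $q\in Z$. Choose $g$ such that $gp$ and $q$ agree on all $\varphi_i(\bar x,\bar b)$ with $\bar b$ in $B$. If $h\bar a$ lies in $B$, then
$$\chi(g^{-1}h\bar a)=f(h^{-1}gp)=f(h^{-1}q)\in f(Z).$$
So at most $|f(Z)|$ colours occur on $g^{-1}B$. This proves $\le$.

Conversely, suppose the types in a minimal $Z$ have at least $k$ restrictions to $\bar a$. Choose $f$ with $k$ values, all attained on $Z$, and choose $p\in Z$. There is a finite $F\subseteq G$ with $F\cdot(Z\cap f^{-1}(i))=Z$ for each value $i$. Let $B$ consist of the entries of the tuples $h\bar a$, $h\in F$. For every $g\in G$, the colours $\chi(gh\bar a)=f(h^{-1}g^{-1}p)$, $h\in F$, include all $k$ values. So every copy of $B$ has $k$ colours. ∎

Consequently, FPT$_n$ holds if and only if $d_n(\bar a)=1$ for all $\bar a$. In particular, FPT$_{n+1}$ implies FPT$_n$, and EDRP is equivalent to FPT.

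## 3. Tame flows: proof of Theorem B

Call a tuple $\bar a$ *remote* if for every finite $B\subseteq M$ there is $\bar a'\in G\bar a$ such that any two $G$-conjugate tuples from $B$ are $G_{\bar a'}$-conjugate.

Suppose $M$ is ω-categorical and $\operatorname{tp}(\bar a)$ has an invariant extension $r$ over $M$. Then $\bar a$ is remote. To see this, let $\bar a'$ realise $r{\restriction}B$ in $M$. For conjugate tuples $\bar b,\bar b'$ from $B$, invariance gives $\operatorname{tp}(\bar a'\bar b)=\operatorname{tp}(\bar a'\bar b')$, so $\bar b$ and $\bar b'$ are $G_{\bar a'}$-conjugate.

We use the following observation.

(†) Every nonempty open subset $V$ of a $G$-flow contains a nonempty open set invariant under some $G_{\bar b}$.

Indeed, continuity of the action gives a tuple $\bar b$ and a nonempty open $V'$ with $G_{\bar b}V'\subseteq V$. By concatenation, one $\bar b$ serves for finitely many sets $V$.

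**Lemma 3.1.** *Let $\bar a$ be remote and let $Z$ be a minimal tame $G$-flow. If $U_0,U_1\subseteq Z$ are nonempty, open and $G_{\bar a}$-invariant, then their closures meet.*

*Proof.* We claim that for any nonempty open sets $V_1,\dots,V_m$ there is $g\in G$ with $gU_i\cap V_j\ne\varnothing$ for all $i,j$.

By (†), we may assume that all $V_j$ are $G_{\bar b}$-invariant. Choose a finite $F\subseteq G$ containing $1$ with $FV_j=Z$ for every $j$. Apply remoteness to the set of entries of the tuples $f\bar b$, $f\in F$, obtaining $\bar a'=g\bar a$.

Fix $i,j$. There is $f\in F$ with $gU_i\cap fV_j\ne\varnothing$, and there is $h\in G_{\bar a'}$ with $hf\bar b=\bar b$. Then $hgU_i=gU_i$ and $hfV_j=V_j$. Hence $gU_i\cap V_j\ne\varnothing$, proving the claim.

Now construct $g_1,g_2,\dots$ recursively so that all sets $g_1U_{\varepsilon_1}\cap\dots\cap g_kU_{\varepsilon_k}$ are nonempty. To obtain $g_{k+1}$, apply the claim to these $2^k$ open sets. Since $Z$ is tame, $\overline{U_0}$ and $\overline{U_1}$ cannot be disjoint. ∎

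**Lemma 3.2.** *If $M$ is homogeneous, ω-categorical and NIP, then $d^{\rm big}(\bar a)=d(\bar a)$ for all $\bar a$.*

*Proof.* Clearly $d\le d^{\rm big}$. Assume $d(\bar a)<\infty$, put $k=|\bar a|$, and let $\chi$ be an externally definable colouring of $G\bar a$. Write $M$ as an increasing union of finite sets $B_n$.

By the pigeonhole principle, there is a set $I$ of at most $d(\bar a)$ colours such that every $B_n$ has a copy $g_nB_n$ using only colours in $I$. Since $G\bar a$ is definable, the set
$$D=\chi^{-1}(I)\cup(M^k\setminus G\bar a)$$
is externally definable. Fact 1 gives a formula $\theta$ and tuples $\bar c_n$ with
$$(g_nB_n)^k\subseteq\theta(\bar c_n,M)\subseteq D.$$

Infinitely many $\bar c_n$ lie in one orbit. Let $\bar c$ be one of them. Then every finite substructure of $M$ has a copy all of whose $k$-tuples satisfy $\theta(\bar c,\bar y)$. By compactness, some countable elementary extension of $(M,\bar c)$ contains such a copy of $M$. That extension is isomorphic to $(M,\bar c)$ by ω-categoricity. So $M$ contains a copy $M'$ of itself with $(M')^k\subseteq D$, and only colours in $I$ occur on $M'$. ∎

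**Proof of Theorem B.** The implication (a)⇒(b) is immediate.

For (b)⇒(c), the extensions over $M$ of a given type over $\varnothing$ form a subflow. It has a fixed point by Proposition 2.1.

For (c)⇒(d), note that every tuple is remote. Let $Z$ be a minimal subflow of a tame flow. If $Z$ had two points, it would have two nonempty open sets with disjoint closures. By (†) we could take both to be invariant under some $G_{\bar a}$, contradicting Lemma 3.1.

Now assume NIP. Subflows of type spaces are tame, so (d) implies FPT and hence (b). Lemma 3.2 gives (b)⇒(a). ∎

**Remarks.** The implication (b)⇒(d) needs some hypothesis such as ω-categoricity. The structure $\mathbb Z$ with all the relations $y=x+k$ has FPT, since translating any type towards infinity gives an invariant limit. Yet its automorphism group $\mathbb Z$ acts transitively on two points.

Without NIP, (d) does not imply (b). The generic ternary relation $R$ satisfies (c) by free amalgamation. However, $R(e,y_1,y_2)$ can externally define a linear order on $M$, which gives different colours to the two enumerations of any pair carrying no relations.

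The following consequence answers [MS, Question 8.7] for ω-categorical structures. The construction of the factor map follows [KPT, NVT1].

**Corollary 3.3.** *Let $M$ be homogeneous, and let $M^*$ be a homogeneous ω-categorical expansion of $M$ with EDRP. Then every minimal tame $G$-flow $Z$ is a factor of $\overline{G\cdot M^*}$. In particular, $Z$ is metrisable.*

*Proof.* Put $H=\operatorname{Aut}(M^*)$. The flow $Z$ is tame as an $H$-flow, so it has an $H$-fixed point $z$ by Theorem B. We show that the well-defined map $gM^*\mapsto gz$ is uniformly continuous.

Let $E$ be an entourage of $Z$. By compactness, there is $\bar b$ such that $(w,vw)\in E$ for all $w\in Z$ and $v\in G_{\bar b}$. The members of $\overline{G\cdot M^*}$ induce only finitely many structures on $\bar b$, so agreement on $\bar b$ is an entourage of that space.

If $gM^*$ and $g'M^*$ agree on $\bar b$, then homogeneity of $M^*$ gives $h\in H$ with $hg^{-1}\bar b=g'^{-1}\bar b$. Then $v=g'hg^{-1}$ lies in $G_{\bar b}$ and $g'z=vgz$. Hence $(gz,g'z)\in E$.

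The map therefore extends to a continuous equivariant map $\overline{G\cdot M^*}\to Z$. It is onto because $Z$ is minimal. ∎

## 4. Finitely many subflows: proof of Theorem D

**Theorem 4.1.** *If $M$ is ω-categorical and NIP, then every finite product $X=\mathcal X_{\varphi_1}\times\dots\times\mathcal X_{\varphi_m}$ has only finitely many subflows.*

*Proof.* Put $\varphi_{m+i}=\neg\varphi_i$. For $x=(D_1,\dots,D_m)\in X$, let $D_{m+i}$ be the complement of $D_i$. For each $i\le 2m$, let $\theta_i(\bar z_i,\bar y_i)$ be given by Fact 1 for $\varphi_i$. For a tuple $\bar c=(\bar c_1,\dots,\bar c_{2m})$ from $M$ with $|\bar c_i|=|\bar z_i|$, define
$$W_{\bar c}=\{x\in X:\theta_i(\bar c_i,M)\subseteq D_i\text{ for all }i\le2m\}.$$
Then $gW_{\bar c}=W_{g\bar c}$. Moreover,
$$\text{for every neighbourhood $U$ of $x$ there is $\bar c$ with }x\in W_{\bar c}\subseteq U.\tag{2}$$
Indeed, we may assume that $U$ consists of the points agreeing with $x$ on a finite $B\subseteq M$. Choose each $\bar c_i$ so that
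$$D_i\cap B^{|\bar y_i|}\subseteq\theta_i(\bar c_i,M)\subseteq D_i.$$
Then $x\in W_{\bar c}$. Since complements were included, every point of $W_{\bar c}$ agrees with $x$ on $B$.

Let $\sigma(x)=\{G\bar c:x\in W_{\bar c}\}$. The length of $\bar c$ is fixed, so by ω-categoricity $\sigma$ takes only finitely many values.

Suppose $\sigma(x)=\sigma(x')$. Given a neighbourhood $U$ of $x$, choose $\bar c$ as in (2). Then $x'\in W_{g\bar c}$ for some $g$, so $g^{-1}x'\in U$. Thus $x\in\overline{Gx'}$, and by symmetry $\overline{Gx}=\overline{Gx'}$.

So there are only finitely many orbit closures. Every subflow is a union of orbit closures. ∎

**Proof of Theorem D.** Let $M$ have arity at most $t$. By quantifier elimination, a type $p(\bar x)$ over $M$ is determined by its atomic formulas. An atomic formula that involves a variable has at most $t-1$ parameters. So $p$ is determined by the sets $D_{p,\varphi}$, where $\varphi$ ranges over the finitely many atomic formulas in variables among $\bar x,\bar y$, with $|\bar y|=t-1$. Hence $S_n(M)^m$ embeds, as a flow, in a product covered by Theorem 4.1. ∎

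## 5. The expansion: proof of Theorem A

In this section $M$ is NIP and finitely homogeneous of arity at most $t$, in a language $L$. Put $S=S_{t-1}(M)$.

### Step 1. A maximal almost periodic tuple of types

**Lemma 5.1.** *There is a bound on the length of an almost periodic tuple $(p_1,\dots,p_m)\in S^m$ with pairwise distinct entries.*

*Proof.* Each minimal subflow of $S^2$ is either contained in the diagonal or disjoint from it. Let $K$ be the union of those disjoint from it. By Theorem D this is a finite union, so $K$ is compact.

The open sets $\{(p,q):p{\restriction}B\ne q{\restriction}B\}$, for finite $B\subseteq M$, form a directed cover of $K$. So one of them, given by some $B_0$, contains $K$.

In a tuple as in the statement, $(p_i,p_j)\in K$ whenever $i\neq j$. Hence the $p_i$ have distinct restrictions to $B_0$, and $m\le|S_{t-1}(B_0)|<\infty$. ∎

Fix such a tuple of maximal length $\ell$, and let $Y\subseteq S^\ell$ be its orbit closure. This tuple plays the role of Hrushovski's core [Hr].

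Every point $y=(y_1,\dots,y_\ell)$ of $Y$ has distinct entries, because $Y$ is minimal and each condition $y_i=y_j$ is closed and invariant. Maximality of $\ell$ therefore gives:
$$\text{if $(y,q)\in Y\times S$ is almost periodic, then $q=y_i$ for some $i$.}\tag{3}$$

Let $\Phi$ be the finite set of atomic $L$-formulas in variables among $\bar x,\bar y$, where $|\bar x|=|\bar y|=t-1$. Form $L^*$ by adding a $(t-1)$-ary symbol $P_{i,\varphi}$ for each $i\le\ell$ and $\varphi\in\Phi$. For $y\in Y$, let $M_y$ be the expansion of $M$ interpreting $P_{i,\varphi}$ as $D_{y_i,\varphi}$.

The map $y\mapsto M_y$ is continuous, injective and equivariant. By minimality of $Y$, all the $M_y$ have the same age. Call it $\mathcal K$.

### Step 2. Making externally definable sets quantifier-free

**Lemma 5.2.** *Let $y\in Y$ and $C\in\mathcal K$, and let $D_1,\dots,D_m$ be externally definable in $M$. Then $M_y$ contains a copy of $C$ on which membership in each $D_j$ depends only on the quantifier-free $L^*$-type.*

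*Proof.* By quantifier elimination, each $D_j$ is defined by a Boolean combination of atomic formulas with external parameters. An atomic formula involving both parameters and free variables has at most $t-1$ of each. So there are $q_1,\dots,q_s\in S$ such that every $D_j$ is quantifier-free definable, without parameters, from $L$ and the relations $D_{q_k,\varphi}$ with $\varphi\in\Phi$.

Choose an almost periodic point $(y',q_1',\dots,q_s')$ in the orbit closure of $(y,q_1,\dots,q_s)$. By (3), there are indices $i(k)$ with $q_k'=y'_{i(k)}$.

Let $C'$ be a copy of $C$ in $M_{y'}$. Choose $g\in G$ such that $g(y,q_1,\dots,q_s)$ and $(y',q_1',\dots,q_s')$ have the same restrictions to $C'$. Then $g^{-1}C'$ is a copy of $C$ in $M_y$, and $q_k$ agrees with $y_{i(k)}$ over it. On this copy, each $D_{q_k,\varphi}$ therefore coincides with $P_{i(k),\varphi}$. ∎

### Step 3. Amalgamation

We adapt Nešetřil's proof that Ramsey classes amalgamate [Ne].

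**Lemma 5.3.** *The class $\mathcal K$ has amalgamation, and its Fraïssé limit is isomorphic to $M_{y^*}$ for some $y^*\in Y$.*

*Proof.* Fix $y\in Y$. Being an age, $\mathcal K$ is hereditary and has joint embedding. Let $B_1,B_2\in\mathcal K$ have a common nonempty substructure enumerated by $\bar a$. Put
$$D=\{f(\bar a): f\colon B_1\to M_y\text{ an embedding}\}.$$
This is a projection of a quantifier-free definable set of $M_y$. By Shelah's theorem, it is externally definable in $M$.

Apply Lemma 5.2 to $D$ and some $C\in\mathcal K$ embedding both $B_1$ and $B_2$. Let $f_1,f_2$ embed $B_1,B_2$ in the resulting copy of $C$. The tuples $f_1(\bar a)$ and $f_2(\bar a)$ have the same quantifier-free type, and the first lies in $D$. Hence so does the second. Thus some embedding of $B_1$ into $M_y$ agrees with $f_2$ on $\bar a$, which gives an amalgam.

Let $F$ be the Fraïssé limit of $\mathcal K$. Its $L$-reduct has the same age as $M$. We check that this reduct has the extension property.

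Let $A\subseteq F$ be finite, and let $B\in\operatorname{Age}(M)$ extend the $L$-reduct of $A$. Embed $A$ in $M_y$. By homogeneity of $M$, this embedding extends to an $L$-embedding of $B$. Pulling back the $L^*$-structure gives an expansion of $B$ in $\mathcal K$ that extends $A$. This expansion embeds in $F$ over $A$, as required.

We may therefore take $F$ to be an expansion of $M$. For each finite $B\subseteq M$, an embedding of $F{\restriction}B$ into $M_y$ extends to some $g\in G$. Then $F$ agrees with $M_{g^{-1}y}$ on $B$. By compactness of $Y$, we have $F=M_{y^*}$ for some $y^*\in Y$. ∎

Put $M^*=M_{y^*}$. It is an expansion of $M$ by finitely many externally definable $(t-1)$-ary relations, and $\overline{G\cdot M^*}\cong Y$.

### Step 4. The three conclusions

**Part 1.** The structure $M^*$ is finitely homogeneous, so it has quantifier elimination. Hence every $L^*$-formula $\psi(\bar x,\bar y)$ defines in $M^*$ a set that is externally definable in $M$, say by $\varphi(\bar e,\bar x,\bar y)$.

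Regard the first two blocks of variables of $\varphi$ as its parameter variables. Every set $\psi(\bar c,M^*)$ then lies in the closed family $\mathcal X_\varphi$ of $M$. By (1), the family $\mathcal X_\psi$ of $M^*$ is contained in $\mathcal X_\varphi$.

It follows that $M^*$ is NIP and has exactly the same externally definable sets as $M$. Lemma 5.2 with $y=y^*$ now shows that $M^*$ has EDRP. It has FPT by Proposition 2.1.

**Part 2.** Let $n=\ell(t-1)$, and let $\pi\colon S_n(M)\to S^\ell$ restrict a type to the $\ell$ consecutive blocks of variables. This map is onto. Choose a minimal subflow $Y'\subseteq\pi^{-1}(Y)$. Then $\pi(Y')=Y$.

Let $\rho\colon Y'\to S$ be restriction to any $t-1$ of the variables. For a given $p\in Y'$, (3) gives an $i$ with $\rho(p)=\pi(p)_i$. By minimality, this identity holds on all of $Y'$ with the same $i$.

An atomic formula with a parameter involves at most $t-1$ variables, and formulas without parameters are constant on $Y'$. So $\pi$ is injective on $Y'$, and $Y\cong Y'$. In particular, $Y$ is tame. By Corollary 3.3, it maps onto every minimal tame flow.

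**Part 3.** Let $O_1,\dots,O_r$ be the $\operatorname{Aut}(M^*)$-orbits on $G\bar a$. They correspond to quantifier-free $L^*$-types $\tau_1,\dots,\tau_r$. Lemma 5.2 gives $d(\bar a)\le r$.

Conversely, the partition into the $O_i$ is an externally definable colouring. Every $M_y$ realises every $\tau_i$. By compactness of $Y$, there is a finite $B\subseteq M$ within which every $M_y$ realises every $\tau_i$. Taking $y=g^{-1}y^*$ shows that all $r$ colours occur on $gB$, for every $g\in G$. So $d(\bar a)=r$, and $d^{\rm big}(\bar a)=r$ by Lemma 3.2.

Finally, the quantifier-free type of $g\bar a$ in $M^*$ is determined by the restriction of $g^{-1}y^*$ to $\bar a$. Thus
$$r\le|S_{t-1}(\bar a)|^{\ell}.$$
The Sauer–Shelah lemma, applied to the finitely many formulas in $\Phi$, bounds this by a polynomial in $|\bar a|$. Theorem A is proved. ∎

**Corollary 5.4.** *The automorphism group of a finitely homogeneous NIP structure has only finitely many open subgroups of finite index.*

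*Proof.* Let $K$ be an open normal subgroup of finite index $k$. The finite flow $G/K$ is minimal and tame, so it is a factor of $Y$. The $k$ orbits on $(G/K)^2$ pull back to $k$ disjoint subflows of $Y^2\subseteq S^{2\ell}$. By Theorem D, $k$ is bounded.

So there is a least open normal subgroup of finite index. Every open subgroup of finite index contains it. ∎

## 6. One type space suffices: proof of Theorem C

### The upper bounds

By Proposition 2.1, EDRP implies every FPT$_n$. Suppose that EDRP fails. Then some $S_n(M)$ has a minimal subflow $Z$ with more than one point.

By quantifier elimination, some atomic formula $\varphi(\bar x',\bar b)$ is non-constant on $Z$. Here $\bar x'$ and $\bar b$ list the variables and parameters that occur, so
$$|\bar x'|+|\bar b|\le t.$$
Both tuples are nonempty, since a formula with no variables or no parameters is constant on $Z$.

Restricting $Z$ to $\bar x'$ gives a nontrivial minimal flow. So FPT$_{|\bar x'|}$ fails, and hence FPT$_{t-1}$ fails. This proves part 1.

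If $M$ is NIP, then $Z$ is tame. The sets $Z\cap[\varphi]$ and $Z\cap[\neg\varphi]$ are nonempty, disjoint, clopen and $G_{\bar b}$-invariant. By Lemma 3.1, $\bar b$ is not remote. So $\operatorname{tp}(\bar b)$ has no invariant extension, and FPT$_{|\bar b|}$ fails as well. Since $\min(|\bar x'|,|\bar b|)\le\lfloor t/2\rfloor$, part 2 follows.

### Optimality under NIP

Let $s\ge2$. We construct a stable, finitely homogeneous structure of arity $2s$ with FPT$_{s-1}$ but not FPT$_s$. Taking $s=\lfloor t/2\rfloor$ then proves optimality of part 2 for $t\geq4$. For smaller $t$ there is nothing to prove.

The domain is $\mathbb N\times\{0,\dots,s\}$. Let $E$ be equality of first coordinates. A *frame* is an $s$-tuple of distinct points of one $E$-class. Appending the missing point gives a permutation of $\{0,\dots,s\}$, and we call its sign the sign of the frame. Let $R(\bar u,\bar v)$ say that $\bar u$ and $\bar v$ are frames of equal sign. The resulting structure $M$, in the language $\{E,R\}$, is interpretable in a pure set and so is stable.

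*Homogeneity.* A finite partial isomorphism induces a partial injection on classes. On a class containing at least $s$ points of its domain, it extends uniquely to a bijection of classes. Preservation of $R$ says that these bijections all have the same sign. Every other class has at least two unassigned points, so there we can choose a bijection of either sign. We therefore obtain an extension with the same sign on all classes, and this is an automorphism.

*FPT$_{s-1}$ holds.* Let $\bar e$ be an $(s-1)$-tuple in an elementary extension, and let $B\subseteq M$ be finite. Choose a copy $B'$ of $B$ avoiding the classes of the entries of $\bar e$. No frame in $B'\cup\bar e$ meets $\bar e$, since it would need $s$ distinct entries of $\bar e$. So every atomic formula involving both $\bar e$ and $B'$ is false. By quantifier elimination, every colouring defined from $\bar e$ is constant on $B'$. Apply Proposition 2.1.

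*FPT$_s$ fails.* All frames have the same quantifier-free type. For a frame $\bar e$, the colouring $R(\bar e,\bar y)$ takes both values on the frames of every class.

### Optimality in general

Let $r\ge2$. We construct a finitely homogeneous structure of arity $r+1$ with FPT$_{r-1}$ but not FPT$_r$. Taking $r=t-1$ proves optimality of part 1.

Let $\mathcal K_0$ consist of the finite structures with two parts $P$ and $Q$, an $r$-uniform hypergraph on $P$, and two arbitrary relations $R_0,R_1$ between edges and points of $Q$. We impose one condition:

($*$) There are no edge $X$ and set $T\subseteq P\setminus X$, with $1\le|T|\le r-1$, such that $T\cup X'$ is an edge for every $X'\subseteq X$ of size $r-|T|$.

In a configuration forbidden by ($*$), any two vertices lie in a common edge. So $\mathcal K_0$ has free amalgamation. Let $M_0$ be its Fraïssé limit, with parts $P$ and $Q$.

Define $M$ on $P\cup(Q\times\mathbb Z/2)$ as follows. Keep the predicate $P$ and the hypergraph. Add a symmetric matching joining $(v,0)$ to $(v,1)$. Put
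$$M\models R_j(X,(v,i))\iff M_0\models R_{i+j}(X,v).$$
Each $B_0\subseteq M_0$ gives in the same way a substructure of $M$, which we call its *double*. We identify $M_0$ with $P\cup(Q\times\{0\})$.

*Homogeneity.* The relations of a matched point determine those of its partner. So any finite partial isomorphism extends to an isomorphism $f\colon A\to A'$ between finite doubles.

Let $B\supseteq A$ be a finite double. Choose one point from each matched pair of $B$, choosing in $A$ the points that $f$ sends into $M_0$. Together with $P\cap B$, the chosen points form a member of $\mathcal K_0$. The extension property of $M_0$ extends $f$ to these points, and hence to $B$. Back-and-forth gives homogeneity.

*FPT$_r$ fails.* By the extension property and compactness, some elementary extension contains an edge $\bar e$ such that, for all $v\in Q$, the relation $R_0(\bar e,(v,i))$ holds exactly when $i=0$. This colours the orbit $Q\times\mathbb Z/2$ with no monochromatic matched pair.

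*FPT$_{r-1}$ holds.* Let $\bar e$ be an $(r-1)$-tuple in $N\succeq M$, and let $B\subseteq M$ be finite. We may assume that $B$ is the double of some $B_0$ containing an edge. Colour each $X\subseteq P$ with $1\le|X|\le r$ by the truth values in $N$ of the following statements:

- "$T\cup X$ is an edge", for each set $T$ of entries of $\bar e$;
- $R_j(X,e)$, for each $j$ and each entry $e$ of $\bar e$.

All linear orderings of the substructure $X$ are isomorphic. So repeated use of Fact 2 gives a copy of $B_0$ on which the colour of $X$ depends only on its size and on whether it is an edge. Applying this to the disjoint union of $r$ copies of $B_0$, we can also arrange that the double $B'$ of the chosen copy avoids $\bar e$.

Suppose an edge of $B'\cup\bar e$ meets $\bar e$ in a nonempty set $T$. Then $|T|\le r-1$, and $T\cup X'$ is an edge for every $X'\subseteq P\cap B'$ of size $r-|T|$. Since $B'$ contains an edge, this contradicts ($*$) in $N$.

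So the only atomic formulas involving both $\bar e$ and $B'$ that can hold have the form $R_j(X,e)$, with $X$ an edge of $B'$. Their truth values do not depend on the edge $X$. By quantifier elimination, every colouring defined from $\bar e$ is constant on $B'$. Proposition 2.1 completes the proof of Theorem C. ∎

## 7. What remains open

We have not answered [MS, Question 8.6] without NIP. That case contains a problem about ordinary Ramsey degrees.

Let $M$ be finitely homogeneous with strong amalgamation. Adjoin a new part $Q$ and a generic relation $R\subseteq Q\times M^k$. The result is finitely homogeneous, and every subset of $M^k$ is externally definable in it. A finitely homogeneous EDRP expansion of this structure would therefore bound the ordinary Ramsey degrees of $k$-tuples in $M$.

Such bounds are a weak form of the Bodirsky–Pinsker–Tsankov question on finite Ramsey expansions, which is listed as open in [BHJN].

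We also do not know whether $d(\bar a)$ is finite in every homogeneous ω-categorical NIP structure.
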